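# A short proof of the convergence of discrete period matrices, with the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobenko and Skopenkov proved that the cotangent-weight period matrices of a polyhedral surface converge to its Riemann period matrix, with an error estimate. We give a short proof. One application of Stokes' formula shows that a discrete harmonic differential is the orthogonal projection of a smooth one. The error in the period matrix is then an inner product of two projection errors. The argument gives the sharp rate and needs no lower bound on the angles.

## 1. Setting and results

Let $S$ be a closed connected oriented polyhedral surface of genus $g\ge1$, so that $S$ is flat except at finitely many cone points. It is a Riemann surface, and we fix a canonical homology basis on it. Let $2\pi/\gamma$ be the largest total angle at a point of $S$. Thus $0<\gamma\le1$.

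Let $T$ be a triangulation of $S$ into flat triangles. In particular, every cone point is a vertex. Let $h$ be the largest edge length and $R$ the largest circumradius of a face. For an oriented edge $e$, let $e^+$ and $e^-$ be the faces on its left and right, with angles $\alpha_e$ and $\beta_e$ opposite to $e$. Put
$$c(e)=\tfrac12(\cot\alpha_e+\cot\beta_e).$$
These weights may have either sign.

A function on the universal cover $\widetilde S$, or on its vertices or faces, is *multi-valued* if each deck transformation changes it by a constant. We write $A(w)$ and $B(w)$ for the two vectors of periods of such a function $w$, and $dw(e)$ for its increment along $e$.

An *Abelian integral* is a multi-valued holomorphic function. A *discrete Abelian integral* is a pair $f=(u,v)$ of real multi-valued functions, $u$ on vertices and $v$ on faces, such that
$$v(e^+)-v(e^-)=c(e)\,du(e)\qquad\text{for every edge }e. \tag{1}$$
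Its periods are $A(f)=A(u)+iA(v)$ and $B(f)=B(u)+iB(v)$.

Let $\phi_j$ and $f_j$ be the Abelian integral and the discrete Abelian integral whose $A$-periods form the $j$-th unit vector. They are unique up to constants; we reprove the existence and uniqueness of $f_j$ below. The *period matrices* $\Pi_S$ and $\Pi_T$ have columns $B(\phi_j)$ and $B(f_j)$, respectively. Matrices carry the Frobenius norm.

### Previous results

Discrete period matrices were introduced by Mercat [7]. Their convergence is the main theorem of Bobenko and Skopenkov.

**Theorem A** ([2, Theorem 2.5]). *For every $\delta>0$ there are $C,h_0>0$, depending only on $\delta$ and $S$, such that if $h<h_0$ and all angles of $T$ exceed $\delta$, then*
$$\|\Pi_T-\Pi_S\|\le C\cdot\begin{cases}h,&\gamma>1/2,\\ h|\log h|,&\gamma=1/2,\\ h^{2\gamma},&\gamma<1/2.\end{cases}$$

The proof in [2, §§3–4] uses more than twenty auxiliary statements. It establishes a discrete bilinear identity by subdivision moves. It then expresses a $2g\times2g$ energy matrix through $\Pi_T$ and a dual period matrix, compares energies separately near and away from the cone points, and recovers $\Pi_T$ from the blocks of the energy matrix.

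The later proofs known to me adapt this scheme. Bobenko and Bücking [1] treat ramified coverings, and Günther [5] treats quadrangulations. Both obtain order $h$ on meshes refined near the singularities. Wilson [11] proves convergence for a different discretization.

### What is new

**Theorem 1.** *There are $C,R_0>0$, depending only on $S$ with its fixed homology basis, such that every triangulation with $R<R_0$ satisfies*
$$\|\Pi_T-\Pi_S\|\le C R^{2\gamma}.$$

This implies Theorem A. Indeed, if all angles exceed $\delta$, then $R\le h/(2\sin\delta)$ by the law of sines, and for small $h$ the quantity $h^{2\gamma}$ is at most the stated rate in each of the three cases. Theorem 1 improves that rate whenever $\gamma\ge1/2$, and it allows arbitrarily small angles.

The main contribution is the proof, which is all in Section 2. It uses no discrete bilinear identity, dual period matrix or energy matrix. The exact formula (5) replaces them. Section 3, which is not needed for Theorem 1, shows that the exponent is sharp. It also recovers the other convergence theorem of [2], for Abelian integrals, with a rate and without the Delaunay hypothesis.

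Several ingredients are known, and I reprove them where they are needed. The cotangent formula is due to Duffin [3]. The principle that orthogonality squares an error is classical in finite element theory [9]. Interpolation bounds in terms of the circumradius appear in Kobayashi and Tsuchiya [6]. The view of discrete conjugation through piecewise constant forms comes from Polthier [8]; see also [10].

## 2. Proof of Theorem 1

For real square-integrable $1$-forms put $\langle\xi,\eta\rangle=\int_S\xi\wedge*\eta$, and let $\|\cdot\|$ be the associated norm. If $U+iV$ is holomorphic, then $dV=*dU$.

We use two textbook facts about compact Riemann surfaces [4, Chapter III]. First, there is an Abelian integral, unique up to a constant, with any prescribed $A$-periods, and likewise one with any prescribed imaginary parts of all $2g$ periods. Second, Riemann's bilinear relation
$$\int_S dF\wedge dG=A(F)\cdot B(G)-B(F)\cdot A(G) \tag{2}$$
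holds for smooth multi-valued $F$ and $G$. By approximation it also holds for continuous, piecewise smooth ones with square-integrable differentials.

Extend every function on the vertices affinely over each face. Let $W$ be the finite-dimensional space of differentials of the real multi-valued functions so obtained. Let $P$ be the orthogonal projection onto $W$, and put $Q=I-P$.

For $du,dw\in W$ we have the cotangent formula
$$\langle du,dw\rangle=\sum_e c(e)\,du(e)\,dw(e), \tag{3}$$
where each edge is counted once. Indeed, the contributions of one triangle to the two sides are symmetric bilinear forms that vanish on constants. So it suffices to compare them on two distinct barycentric coordinates. There both equal $-\frac12\cot\theta$, where $\theta$ is the angle at the third vertex.

### Step 1. Discrete differentials are projections

The *companion* of a discrete Abelian integral $(u,v)$ is the Abelian integral $U+iV$, unique up to a constant, such that $V$ has the same periods as $v$.

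**Lemma 2.** *The companion satisfies $du=P\,dU$.*

*Proof.* Regard $v$ as constant on each face. Then $v-V$ has no periods, so it is a function on $S$, with jumps across the edges. For $dw\in W$, Stokes' formula on each face $\Delta$ gives
$$\langle dw,dU\rangle=\int_S dw\wedge dV=\sum_\Delta\oint_{\partial\Delta}(v-V)\,dw=\sum_e\bigl(v(e^+)-v(e^-)\bigr)\,dw(e).$$
The terms with $V$ cancel because $V$ is continuous. By (1) and (3), the last sum is $\langle dw,du\rangle$. ∎

*Existence and uniqueness of $f_j$.* If $A(f)=0$, then Lemma 2 and (2) give $\|du\|^2=\int_S du\wedge dV=0$. So $u$ is constant, and by (1) so is $v$. Thus the real-linear map $f\mapsto A(f)\in\mathbb C^g$ has a two-dimensional kernel. Counting unknowns and equations in (1), as in [2], its domain has dimension at least
$$\#\text{vertices}+\#\text{faces}+4g-\#\text{edges}=2g+2.$$
Hence the map is onto.

### Step 2. The period error is quadratic

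Define
$$\varepsilon=\max\{\|Q\xi\|:\ \xi\text{ a real harmonic }1\text{-form on }S,\ \|\xi\|=1\}.$$

**Lemma 3.** *If $\varepsilon<1$, then*
$$\|\Pi_T-\Pi_S\|\le\frac{\sqrt2\,\varepsilon^2}{1-\varepsilon^2}\ \operatorname{tr}\operatorname{Im}\Pi_S. \tag{4}$$

*Proof.* Write $\phi_k=U_k+iV_k$ and $f_j=(u,v)$. Let $F=U+iV$ be the companion of $f_j$. The continuous function
$$G=u+iV-\phi_j=(u-U)+(F-\phi_j)$$
has zero $A$-periods, and its $B$-periods form the $j$-th column of $\Pi_T-\Pi_S$. By (2), $(\Pi_T-\Pi_S)_{kj}=\int_S d\phi_k\wedge dG$.

The wedge product of two holomorphic differentials vanishes, so $F-\phi_j$ contributes nothing to this integral. Moreover $d\phi_k=i*d\phi_k$, and $dU-du=Q\,dU$ by Lemma 2. Extending $Q$ and $\langle\cdot,\cdot\rangle$ complex-linearly, we obtain
$$\boxed{\ (\Pi_T-\Pi_S)_{kj}=\int_S(dU-du)\wedge d\phi_k=i\,\langle Q\,dU,\ Q\,d\phi_k\rangle.\ } \tag{5}$$
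Since $\|dV_k\|=\|dU_k\|$, this has modulus at most $\sqrt2\,\varepsilon^2\|dU\|\,\|dU_k\|$.

It remains to bound $\|dU\|$. Both $u-U_j$ and $V$ have zero $A$-periods, so $\langle du-dU_j,dU\rangle=0$ by (2). Therefore
$$(1-\varepsilon^2)\|dU\|^2\le\|P\,dU\|^2=\langle du,dU\rangle=\langle dU_j,dU\rangle\le\|dU_j\|\,\|dU\|.$$
It follows that
$$|(\Pi_T-\Pi_S)_{kj}|\le\frac{\sqrt2\,\varepsilon^2}{1-\varepsilon^2}\,\|dU_j\|\,\|dU_k\|.$$
Square and sum over $j$ and $k$, using $\|dU_k\|^2=\operatorname{Im}(\Pi_S)_{kk}$, which follows from (2). ∎

### Step 3. Approximation

**Lemma 4.** *Let $\psi$ be a $C^2$ function on a triangle of circumradius at most $R$. If $\psi$ vanishes at the vertices and its Hessian has operator norm at most $M$, then $|d\psi|\le4MR$.*

*Proof.* Let $\ell$ be the length of the longest side, $x$ the opposite vertex, and $\theta$ the angle at $x$. Then $\ell\le2R\sin\theta$. By Taylor's formula, the derivatives of $\psi$ at $x$ along the unit vectors of the two sides are at most $M\ell/2$ in modulus. The basis dual to these unit vectors consists of vectors of length $1/\sin\theta$. Hence $|d\psi(x)|\le M\ell/\sin\theta\le2MR$. Across the triangle, $d\psi$ changes by at most $M\ell\le2MR$. ∎

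From now on, $C$ denotes constants independent of $T$.

**Lemma 5.** *For small $R$ we have $\varepsilon\le CR^\gamma$.*

*Proof.* If $\gamma=1$, then by Gauss–Bonnet $S$ is a flat torus without cone points. Its harmonic forms are constant and lie in $W$, so $\varepsilon=0$.

Let $\gamma<1$. The harmonic forms make up a finite-dimensional space. So it suffices to fix one of them, $dU$, and find $dw\in W$ with $\|dU-dw\|\le CR^\gamma$. We flatten $U$ near the cone points and then interpolate.

Let $r$ be the distance to the set of cone points. At a cone point $O$ of angle $2\pi/\gamma_O$, a holomorphic coordinate is $z^{\gamma_O}$, where $z$ is locally a flat coordinate with $|z|=r$. So $U-U(O)=\operatorname{Re}\sum_{n\ge1}a_nz^{n\gamma_O}$ near $O$. Since $\gamma_O\ge\gamma$, the derivatives in flat coordinates satisfy
$$|D^m(U-U(O))|\le Cr^{\gamma-m}\qquad(m=0,1,2) \tag{6}$$
near $O$. For $m=1,2$ these bounds extend by compactness to all points of $S$ with $r>0$.

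*Flattening.* Fix a smooth function $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. In the $2R$-disc about each cone point $O$ of $\widetilde S$, replace $U$ by
$$U(O)+\chi(r/R)\,\bigl(U-U(O)\bigr).$$
The resulting function $\widehat U$ is multi-valued. It is constant in the $R$-disc about each cone point, so it is smooth on every closed face. It also satisfies (6), because $|D^m[\chi(r/R)]|\le Cr^{-m}$. Consequently
$$\|dU-d\widehat U\|^2\le C\int_0^{2R}t^{2\gamma-2}\,t\,dt\le CR^{2\gamma},
\qquad |D^2\widehat U|\le C(r+R)^{\gamma-2}.$$

*Interpolation.* Let $w$ be affine on each face and agree with $\widehat U$ at the vertices. A face has diameter at most $2R$, so $r+R$ varies on it by a factor of at most $3$. Lemma 4, applied to $\widehat U-w$, gives
$$|d\widehat U-dw|\le CR\,(r+R)^{\gamma-2} \tag{7}$$
on every face. We integrate in polar coordinates in fixed discs about the cone points, and note that $r$ is bounded below outside these discs. This gives
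$$\|d\widehat U-dw\|^2\le CR^2\Bigl(1+\int_0^\infty(t+R)^{2\gamma-4}\,t\,dt\Bigr)\le CR^{2\gamma},$$
where the integral converges because $\gamma<1$. ∎

Lemmas 3 and 5 prove Theorem 1, and with it Theorem A. ∎

## 3. Two complements

Both rest on the following identity, where $f_j=(u,v)$:
$$\|du-dU_j\|^2=\operatorname{Im}(\Pi_T-\Pi_S)_{jj}. \tag{8}$$
To prove it, expand the square. By Lemma 2 and (2),
$$\|du\|^2=\int_S du\wedge dV=\operatorname{Im}(\Pi_T)_{jj},\qquad \langle du,dU_j\rangle=\|dU_j\|^2=\operatorname{Im}(\Pi_S)_{jj}.$$

### The exponent is sharp

If $\gamma=1$, then $\varepsilon=0$ and $\Pi_T=\Pi_S$. On every other surface the exponent $2\gamma$ is attained.

**Proposition 6.** *Suppose $\gamma<1$. Obtain $T_n$ from a fixed triangulation by cutting each face into $n^2$ congruent triangles, using lines parallel to its sides. Then*
$$\liminf_{n\to\infty}n^{2\gamma}\,\|\Pi_{T_n}-\Pi_S\|>0.$$

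*Proof.* Take a cone point $O$ of angle $2\pi/\gamma$ and a face $\Delta$ of $T_1$ at $O$. Place $\Delta$ in the $z$-plane with $O=0$. The holomorphic differentials on $S$ have no common zero, by the classical Riemann–Roch theorem. So for some $j$ we have $\phi_j=\phi_j(O)+az^\gamma+\cdots$ with $a\ne0$.

The form $du$ is constant on the face $\Delta/n$ of $T_n$. Hence (8) gives
$$\|\Pi_{T_n}-\Pi_S\|\ge\min_{b\in\mathbb C}\int_{\Delta/n}|\phi_j'-b|^2
=n^{-2\gamma}\min_{b\in\mathbb C}\int_\Delta\bigl|n^{\gamma-1}\phi_j'(z/n)-b\bigr|^2.$$
The functions $n^{\gamma-1}\phi_j'(z/n)$ converge in $L^2(\Delta)$ to the nonconstant function $a\gamma z^{\gamma-1}$. So the last minimum has a positive limit. ∎

### Convergence of Abelian integrals

**Theorem 7.** *Fix $\delta,N>0$ and a compact set $K\subset\widetilde S$. Suppose that all angles of $T$ exceed $\delta$, that every disc of radius $h$ contains at most $N$ vertices, and that $h$ is small enough. Then for $f_j=(u,v)$ there is a constant $b\in\mathbb C$ such that*
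$$|u(z)+iv(\Delta)-\phi_j(z)-b|\le Ch^\gamma|\log h|^{1/2}$$
*for every face $\Delta$ meeting $K$ and every vertex $z$ of $\Delta$. The constant $C$ and the threshold for $h$ depend only on $S,\delta,N,K$.*

This contains [2, Theorem 2.6], which assumes in addition a strict Delaunay condition and gives no rate. There $u$ and $v$ vanish at vertices and faces tending to a point where $\phi_j$ vanishes, and this forces $b\to0$.

*Proof.* Here $R\le Ch$.

*An error function.* On each face $\Delta$, let $f_\Delta$ be the complex-affine function with real part $u$ whose imaginary part at the circumcentre is $v(\Delta)$. The circumcentre of $e^+$ is displaced from the midpoint $m$ of $e$ by $\frac i2\cot\alpha_e$ times the edge vector, and similarly for $e^-$. Hence
$$\operatorname{Im}f_{e^+}(m)=v(e^+)-\tfrac12\cot\alpha_e\,du(e),\qquad
\operatorname{Im}f_{e^-}(m)=v(e^-)+\tfrac12\cot\beta_e\,du(e).$$
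By (1), the functions $f_\Delta$ on adjacent faces agree at the midpoint of the common edge, as in [8].

Apply the construction of Lemma 5 to the real and imaginary parts of $\phi_j$ to get a continuous piecewise affine function $w$. If $\gamma=1$, take $w=\phi_j$. Then $\|dw-d\phi_j\|\le Ch^\gamma$. Also $|w-\phi_j|\le Ch^\gamma$, by (6) and (7).

Put $E=f_\Delta-w$ on each face $\Delta$. This function is affine on faces and continuous at edge midpoints. At other points of edges, $E$ may denote the value from any incident face. Since $f_\Delta-\phi_j$ is holomorphic, $|df_\Delta-d\phi_j|=\sqrt2\,|du-dU_j|$. So (8) and Theorem 1 give $\sum_{\Delta\in T}\int_\Delta|dE|^2\le Ch^{2\gamma}$. Let $o(\Delta)$ be the diameter of $E(\Delta)$. The angle bound gives $o(\Delta)^2\le C\int_\Delta|dE|^2$, and so
$$\sum_{\Delta\in T}o(\Delta)^2\le Ch^{2\gamma}.$$

*Oscillation at scale $h$.* Let $\rho(p)$ be the sum of $o(\Delta)$ over the faces meeting the closed $h$-disc about $p$. These faces are connected through common edges, so any two values of $E$ on the disc differ by at most $\rho(p)$.

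The number of these faces is bounded. Indeed, their vertices lie in a $2h$-disc, which is covered by boundedly many $h$-discs, and the angle bound limits the vertex degrees. Also, each face contributes to $\rho$ on a set of area at most $Ch^2$. Thus
$$\sup\rho\le Ch^\gamma,\qquad \int_S\rho^2\le Ch^{2+2\gamma}. \tag{9}$$

*Oscillation at unit scale.* We average over segments, as in the usual proof of the Poincaré inequality. Let $D\subset\widetilde S$ be a lifted face of a fixed triangulation of $S$, and let $x,y\in D$. Walk from $x$ to $y$ through the points of the segment $[x,y]$ at distances $t,t+h,t+2h,\dots$ from $x$. Averaging over $t\in[0,h]$ gives
$$|E(x)-E(y)|\le\rho(x)+\frac1h\int_{[x,y]}\rho\,ds.$$
Now average over $y\in D$, using polar coordinates at $x$. If $E_D$ is the mean of $E$ on $D$, we get
$$|E(x)-E_D|\le\rho(x)+\frac Ch\int_D\frac{\rho(p)}{|p-x|}\,dp\le Ch^\gamma|\log h|^{1/2}.$$
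For the last inequality, use the first bound in (9) where $|p-x|\le h$, and use Cauchy–Schwarz with the second bound elsewhere.

A fixed finite connected union of such triangles $D$ covers a neighbourhood of $K$. On it, $E$ is therefore within $Ch^\gamma|\log h|^{1/2}$ of a constant $b$, and so is $f_\Delta-\phi_j=E+(w-\phi_j)$.

*Conclusion.* At a vertex $z$ of $\Delta$, the definition of $f_\Delta$ and the angle bound give
$$|u(z)+iv(\Delta)-f_\Delta(z)|\le C\operatorname{diam}f_\Delta(\Delta)\le Ch^\gamma.$$
The last inequality holds because each term of $f_\Delta=E+(w-\phi_j)+\phi_j$ oscillates by at most $Ch^\gamma$ on $\Delta$. For $\phi_j$ this follows from (6), or from linearity when $\gamma=1$. ∎
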